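# A short proof that free-by-cyclic groups are conjugacy separable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dahmani, Hughes, Kudlinska and Touikan proved that every finitely generated free-by-cyclic group is conjugacy separable. Most of their proof is devoted to polynomially growing monodromy. We replace that part by an elementary combination theorem and a lemma on the lower central series. This yields a short proof of the full theorem.

## 1. Introduction

A group is *free-by-cyclic* if it has the form $G=F\rtimes_\phi\langle t\rangle$, where $F$ is free of any rank, $\langle t\rangle\cong\mathbb Z$, and $txt^{-1}=\phi(x)$. We call $G$ *polynomial* if $F$ has finite rank and, for each $x\in F$, the cyclically reduced length of $\phi^n(x)$ is bounded by a polynomial in $n\ge0$.

All groups carry the profinite topology. A group is *conjugacy separable* if its conjugacy classes are closed. Equivalently, any two non-conjugate elements remain non-conjugate in some finite quotient. For a subset $S$ and a subgroup $A$ we write $S^A=\{asa^{-1}: a\in A,\ s\in S\}$.

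**Theorem A** (Dahmani–Hughes–Kudlinska–Touikan [DHKT]). *Every finitely generated free-by-cyclic group is conjugacy separable.*

### Previous work

When $F$ has finite rank and $G$ is hyperbolic, Theorem A follows from work of Hagen–Wise [HW], Agol [A] and Minasyan–Zalesskii [MZ]. To my knowledge, [DHKT] contains the only proof of the full theorem. It has three parts.

1. **Polynomial groups** ([DHKT, §§3–7], the bulk of that paper). Unipotent linear growth is treated using normal forms, specially constructed finite covers and strong omnipotence. Higher-degree unipotent growth uses the profinite combination theorem of Wilton–Zalesskii [WZ]. For this one must first prove that double cosets of cyclic subgroups are separable and that cyclic subgroups are conjugacy distinguished. Results of Chagas–Zalesskii and Bartlett then remove the unipotence assumption.
2. **Kernels of finite rank**, by Dehn filling.
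3. **Kernels of infinite rank**, by a relatively quasiconvex embedding and further Dehn filling. This part can now be replaced by Linton's theorem [Li] that $G$ is a retract of a free-by-cyclic group with kernel of finite rank.

### What is new

We replace all of part 1 by the following two statements.

**Theorem B.** *Let $G$ be the fundamental group of a finite graph of groups with finitely generated vertex groups and infinite cyclic edge groups. Suppose that*

* *(a) some homomorphism $\chi\colon G\to\mathbb Z$ is injective on every edge group;*
* *(b) the vertex groups are conjugacy separable;*
* *(c) $g^E$ is closed in $G$ for every $g\in G$ and every edge group $E$.*

*Then $G$ is conjugacy separable.*

**Lemma C.** *If $G$ is polynomial, then $g^{\langle a\rangle}$ is closed for all $a,g\in G$.*

Theorem B has no acylindricity hypothesis. Its role is taken by (a), which says that an element of an edge group is determined by one integer. As a result, a single induction on the rank of $F$ covers every polynomial group, whatever its degree of growth and whether or not it is unipotent. None of the tools listed in part 1 is needed.

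Sections 2 and 3 prove the polynomial case. Section 4 is a streamlined version of the Dehn filling argument of [DHKT]. Like the original, it quotes relative hyperbolicity, the Dehn filling theorem, and the previously known hyperbolic case, which rests on virtual specialness. Section 5 gives a short direct proof of Linton's retraction theorem. No result of [DHKT] is used, and each quoted result is stated where it is needed.

## 2. Proof of Theorem B

We use Bass–Serre theory [S] and Dyer's theorem [D1] that *finitely generated virtually free groups are conjugacy separable*. Passing to graphs of finite groups is a classical method [D2]. The quotients in Step 1 are "vertex fillings" in the language of [DHKT, §4].

Let $T$ be the Bass–Serre tree. Edges are oriented, and $G_v$, $G_e$ denote stabilisers.

### Step 1. Virtually free quotients

Choose $d\ge1$ with $d\mathbb Z\subseteq\chi(G_e)$ for all edges $e$. Given $n\ge1$, put $m=d\cdot n!$ and define
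$$N_e=\{x\in G_e: m\mid\chi(x)\},$$
$$N_v=\{x\in G_v: m\mid \chi(x),\text{ and $x$ dies in every quotient of $G_v$ of order}\le n\}.$$
These subgroups depend on $n$. They are normal of finite index in $G_e$ and $G_v$, and $\chi(N_e)=m\mathbb Z$. By (a), every element of $N_e$ is an $n!$-th power in $G_e$. Hence $N_v\cap G_e=N_e$ whenever $v$ is an endpoint of $e$.

The groups $G_v/N_v$ and $G_e/N_e$ therefore form a graph of finite groups over $G\backslash T$. Its fundamental group is $G/K_n$, where $K_n$ is the normal subgroup generated by all the $N_v$. Its Bass–Serre tree is $T_n=K_n\backslash T$. Thus:

* $G/K_n$ is finitely generated and virtually free;
* $K_n\cap G_v=N_v$ and $\chi(K_n)\subseteq m\mathbb Z$;
* $K_n$ lies in every normal subgroup of $G$ of index at most $n$.

We claim that *two distinct edges $e,e'$ with the same initial vertex $v$ have distinct images in $T_n$ for all large $n$.*

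Suppose $e'=xe$ with $x\in K_n$. Then $x\in K_n\cap G_v=N_v$. Multiplying $x$ on the right by an element of $N_e$, we may assume that $\chi(x)=0$. By (a), at most one element of $\ker\chi$ takes $e$ to $e'$, so $x$ does not depend on $n$. Now $x\neq1$, and $G_v$ is residually finite by (b). So $x\in N_v$ for only finitely many $n$, which proves the claim.

The axis of a hyperbolic element $g$ has finitely many $\langle g\rangle$-orbits of vertices. By the claim, it maps to $T_n$ without backtracking for large $n$. Then $g$ is hyperbolic on $T_n$, and its axis there is the image of its axis in $T$.

Now let $g,h\in G$ be conjugate in every finite quotient. By Dyer's theorem they are conjugate in every $G/K_n$. We must show that they are conjugate in $G$.

### Step 2. One of $g,h$ is hyperbolic

By Step 1, both are then hyperbolic on $T_n$ for large $n$, and hence on $T$. Fix an edge $e$ on the axis of $g$. For each large $n$, choose $x_n\in G$ with
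$$x_ngx_n^{-1}\equiv h \pmod {K_n}.$$
In $T_n$, the element $x_n$ takes the axis of $g$ to the axis of $h$. We may multiply $x_n$ on the left by elements of $K_n$ and by powers of $h$. So we may assume that $x_ne$ lies in a fixed finite segment of the axis of $h$ in $T$.

Hence there is $y\in G$ with $x_ne=ye$ for infinitely many $n$. For these $n$ we have $y^{-1}x_n\in G_e$, and so
$$y^{-1}hy\in g^{G_e}K_n .$$
Thus $y^{-1}hy$ lies in the closure of $g^{G_e}$. By (c), it is conjugate to $g$.

### Step 3. Both $g$ and $h$ are elliptic

Let $g$ fix the vertex $v$ and let $h$ fix the vertex $w$. The integers $\chi(g)$ and $\chi(h)$ agree modulo every positive integer, so they have a common value $k$.

The group $G$ acts on pairs $(p,x)$, where $p$ is a vertex and $x\in G_p$, by $y(p,x)=(yp,yxy^{-1})$. Say that $x$ is *marked at $p$* if either

* $(p,x)$ lies in the orbit of $(v,g)$ or of $(w,h)$, or
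* $\chi(x)=k$ and $x$ fixes an edge at $p$.

By (a), each edge stabiliser contains at most one element with $\chi=k$. So there are finitely many orbits of marked pairs. In particular, the elements marked at $p$ form finitely many conjugacy classes of $G_p$. Since there are finitely many orbits of vertices, (b) allows us to fix $n$ such that, for every $p$,

$(*)$ *two elements marked at $p$ that are congruent modulo $N_p$ are conjugate in $G_p$.*

Replacing $(w,h)$ by a translate, we may assume that $g\equiv h\pmod{K_n}$. Then $g$ fixes the images of $v$ and $w$ in $T_n$, and hence the segment between them. Lift this segment to a path in $T$ with vertices $v=v_0,\dots,v_r$ and edges $e_1,\dots,e_r$. Translating $(w,h)$ by an element of $K_n$, we may also assume that $v_r=w$.

Since $g$ fixes the image of $e_i$, there is $c_i\in G_{e_i}$ with $c_i\equiv g\pmod{K_n}$. Then $\chi(c_i)\equiv k\pmod m$. Multiplying $c_i$ by an element of $N_{e_i}$, we arrange that $\chi(c_i)=k$.

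Put $c_0=g$ and $c_{r+1}=h$. For $0\le i\le r$, the elements $c_i$ and $c_{i+1}$ are marked at $v_i$ and are congruent modulo $K_n\cap G_{v_i}=N_{v_i}$. By $(*)$ they are conjugate. Hence $g$ is conjugate to $h$. ∎

## 3. Polynomial groups

In this section and the next, $G=F\rtimes_\phi\langle t\rangle$ with $F$ of finite rank. We write $\chi\colon G\to\mathbb Z$ for the projection with kernel $F$ and $\chi(t)=1$.

We use two classical facts.

* (Magnus, Witt; see [MKS, Ch. 5].) *The lower central series $\gamma_iF$ has trivial intersection, and each $\gamma_iF/\gamma_{i+1}F$ is free abelian of finite rank.*
* (Mal'cev; see [R, 5.4.16].) *Every subgroup of a polycyclic group is closed.*

Each $G/\gamma_iF$ is polycyclic, so these facts show that $G$ is residually finite.

### Proof of Lemma C

The positive powers of $\phi$ grow polynomially on $F^{\rm ab}$, so its eigenvalues there have modulus at most $1$. By Kronecker's theorem they are roots of unity. Thus $a^r$ acts unipotently on $F^{\rm ab}$ for some $r\ge1$. The set $g^{\langle a\rangle}$ is a finite union of $\langle a^r\rangle$-orbits, so we may assume that $a$ itself acts unipotently.

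Let $\alpha(x)=axa^{-1}$, and put $u=g^{-1}\alpha(g)\in F$. If $u=1$, the orbit is a single point and is closed.

Otherwise $u\in\gamma_iF\setminus\gamma_{i+1}F$ for some $i$. Let $[u]$ be its class in $M=\gamma_iF/\gamma_{i+1}F$. Iterated commutators give an $\alpha$-equivariant surjection $(F^{\rm ab})^{\otimes i}\to M$, so $\alpha$ is unipotent on $M$. Take the largest $j\ge0$ with $(\alpha-1)^j[u]\ne0$, and let $N\le\gamma_iF$ be the preimage of $\ker(\alpha-1)^j\le M$.

Since $G$ acts on $M$ through the abelian group $G/F$, the subgroup $N$ is normal in $G$. The quotient $Q=G/N$ is polycyclic. The element $u$ has infinite order in $Q$, because $M$ is torsion-free. Also $\alpha(u)=u$ in $Q$, by the maximality of $j$. Therefore
$$\alpha^k(g)=gu^k\quad\text{in } Q,\qquad\text{for all }k\in\mathbb Z .$$

Let $h$ lie in the closure of $g^{\langle a\rangle}$. As $G$ has only countably many subgroups of finite index, $h=\lim\alpha^{k_n}(g)$ for some integers $k_n$. In $Q$, the sequence $u^{k_n}$ converges to $g^{-1}h$. By Mal'cev's theorem, this limit equals $u^k$ for some $k\in\mathbb Z$.

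For each $q\ge1$, the subset $\{u^l: l\not\equiv k \bmod q\}$ of $Q$ omits $u^k$. It is a finite union of cosets of $\langle u^q\rangle$, so it is closed. Hence $k_n\equiv k\pmod q$ for all large $n$. It follows that $a^{k_n}\to a^k$ in $G$, and so $h=\alpha^k(g)$. ∎

### The splitting

The next lemma is standard (compare [M]). We include a proof because we need it for $\phi$ itself, without passing to a power.

Let $f\colon X\to X$ be a homotopy equivalence of a finite connected graph that represents the outer class of $\phi$, sending vertices to vertices and edges to edge paths. Call $f$ *triangular* if there are $f$-invariant subgraphs $X_0\subsetneq\dots\subsetneq X_r=X$, with $X_0$ the vertex set, such that for each $i\ge1$ one of the following holds.

* $f(X_i)\subseteq X_{i-1}$.
* There is a permutation $\sigma$ of the edges of $X_i\setminus X_{i-1}$ such that, for each such edge $e$, the path $f(e)$ crosses $\sigma(e)$ exactly once, in either direction, and otherwise stays in $X_{i-1}$.

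*If $G$ is polynomial, a triangular representative exists.* Indeed, every outer automorphism has a relative train track representative [BH, Theorem 5.12]. Polynomial growth excludes exponential strata (see [BFH, §3.1] and [Le, §1]), and the remaining strata are of the two kinds above.

**Lemma 1.** *Let $G$ be polynomial with $F\ne1$. Then $G$ is the fundamental group of a finite graph of groups whose edge groups are infinite cyclic and meet $F$ trivially, and whose vertex groups are polynomial with kernels of smaller rank.*

*Proof.* Choose a triangular representative with the fewest edges.

Every component $Y$ of $X_{r-1}$ has smaller rank than $X$. Otherwise $Y\hookrightarrow X$ is a homotopy equivalence and the other components are trees. Then $f(Y)\subseteq Y$, and $f|_Y$ is a triangular representative with fewer edges.

Since $f$ is $\pi_1$-surjective, it follows that $f(X)\not\subseteq X_{r-1}$. So the second alternative holds for $i=r$.

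In the universal cover of $X$, collapse each component of the preimage of $X_{r-1}$ to a point. The result is an $F$-tree $T$ with finite quotient and trivial edge stabilisers. Its vertex stabilisers $F_v$ are free factors of smaller rank.

A suitable lift of $f$ induces a map $\tau\colon T\to T$ that sends edges to edges and satisfies $\tau(xp)=\phi(x)\tau(p)$ for $x\in F$. It permutes the $F$-orbits of edges, and these orbits are free. So $\tau$ is bijective on edges, and is therefore an automorphism of the tree. Letting $t$ act as $\tau$ extends the action to $G$. Subdivide the edges to remove inversions; the new vertices have $F_v=1$.

There are finitely many $F$-orbits of vertices and edges, so $\chi$ is nonzero on every stabiliser in $G$. Hence each $G_e$ is infinite cyclic and meets $F$ trivially. Likewise $G_v=F_v\rtimes\langle t_v\rangle$ with $\chi(t_v)>0$. The element $t_v$ acts on $F$ as a positive power of $\phi$, up to an inner automorphism. Since $F_v$ is a free factor of $F$, the group $G_v$ is polynomial. ∎

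**Proposition 2.** *Polynomial groups are conjugacy separable.*

*Proof.* Induct on the rank of $F$. In rank $0$ the group is $\mathbb Z$. Otherwise apply Theorem B to the splitting of Lemma 1. Condition (a) holds for $\chi$, condition (b) holds by induction, and condition (c) is Lemma C. ∎

## 4. Kernels of finite rank

We first treat the elements that would acquire finite order in the Dehn filling below.

**Lemma 3.** *Let $P=L\rtimes\langle s\rangle\le G$, where $L\le F$ is finitely generated and $s\notin F$. If $P$ is conjugacy separable, then $g^G$ is closed in $G$ for every $g\in L$.*

*Proof.* The set $S=g^P$ lies in $L$. It is closed in $P$, and hence in $L$. By M. Hall's theorem [H], there are a finite-index subgroup $H\le F$ containing $L$ and a retraction $\rho\colon H\to L$. We have
$$S^H=\{x\in H:\ \rho(x)\in S,\text{ and $x$ is conjugate to $\rho(x)$ in $H$}\}.$$
This set is closed in $H$, because $\rho$ is continuous and the free group $H$ is conjugacy separable.

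Closed subsets of $H$ are closed in $G$. Indeed, they are intersections of finite unions of cosets of finite-index characteristic subgroups $C$ of $F$, and each such $C$ is closed in $G$ because $G/C$ is virtually cyclic.

Finally, $[G:FP]$ and $[F:H]$ are finite, so $G$ is a finite union of sets $yHP$. Hence $g^G$ is a finite union of conjugates of $S^H$. ∎

We now quote four results. Relatively hyperbolic groups are taken to be finitely generated, with finitely many peripheral subgroups.

**(H1)** *The group $G$ is hyperbolic relative to a possibly empty family of polynomial subgroups $P_i=L_i\rtimes\langle t_i\rangle$, $1\le i\le r$, where $L_i=P_i\cap F$ and $t_i\notin F$.* This is due to Gautero–Lustig, Ghosh [G] and Dahmani–Li [DL, Theorem 4].

**(H2)** Standard facts about relative hyperbolicity:

* *If $P_i,P_j$ are peripheral and $P_i\cap xP_jx^{-1}$ is infinite, then $i=j$ and $x\in P_i$* [O1, Proposition 2.36].
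* *A group that is hyperbolic relative to hyperbolic subgroups is hyperbolic* [O1, Corollary 2.41].
* *In a torsion-free relatively hyperbolic group, a nontrivial element that is not conjugate into a peripheral subgroup lies in an infinite cyclic subgroup that can be added to the peripheral family* [O2, Corollary 1.7].
* *A free group of finite rank is hyperbolic relative to any finite malnormal family of finitely generated subgroups* [B, Theorem 7.11].

**(H3)** *Let $\Gamma$ be hyperbolic relative to subgroups $Q_i$. There is a finite set $B\subseteq\Gamma\setminus\{1\}$ with the following property. If subgroups $N_i\trianglelefteq Q_i$ avoid $B$, then the groups $Q_i/N_i$ embed naturally in $\Gamma/\langle\!\langle\bigcup N_i\rangle\!\rangle$, and this quotient is hyperbolic relative to them* [O3, Theorem 1.1]; see also [GM].

**(H4)** *If $\Lambda$ and $\Lambda\rtimes\mathbb Z$ are both hyperbolic, then $\Lambda\rtimes\mathbb Z$ is conjugacy separable.* Torsion is allowed. This is [DKM, Corollary 5.4] combined with [A] and [MZ], and is recorded in the introduction of [DKM].

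**Proposition 4.** *If $F$ has finite rank, then $G$ is conjugacy separable.*

*Proof.* Take $P_1,\dots,P_r$ as in (H1). They are conjugacy separable by Proposition 2, so we may assume that they are proper subgroups.

Let $g,h\in G$ be non-conjugate. By residual finiteness and Lemma 3, we may assume that neither is trivial or conjugate into any $L_i$. Using (H2), enlarge the peripheral family by at most two infinite cyclic groups $P_l$, with $l>r$, so that $g$ and $h$ are both conjugate into peripheral subgroups. After conjugating, we have $g\in P_i$ and $h\in P_j$.

For $l\le r$, the elements $t^k$ with $0\le k<|\chi(t_l)|$ represent the double cosets $F\backslash G/P_l$. The family $(P_l)$ is malnormal in $G$, by (H2) and because $G$ is torsion-free. So the subgroups
$$t^kL_lt^{-k}=F\cap t^kP_lt^{-k}\qquad(l\le r,\quad 0\le k<|\chi(t_l)|)$$
form a malnormal family in $F$. By (H2), $F$ is hyperbolic relative to this family.

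For $l>r$ put $N_l=1$. For $l\le r$ choose a finite-index characteristic subgroup $N_l\le L_l$. These can be chosen to avoid any given finite set of nontrivial elements and to lie in any given finite-index subgroup of $P_l$. We can therefore arrange that:

1. (H3) applies to $G$ and the subgroups $N_l$;
2. (H3) applies to $F$ and the subgroups $t^kN_lt^{-k}$;
3. if $i=j$, then $g$ and $h$ are not conjugate in $P_i/N_i$.

Condition 3 uses the conjugacy separability of $P_i$.

Let $K$ be the normal closure in $G$ of the $N_l$, and use bars for images in $G/K$. By the choice of double coset representatives, $K$ is also the normal closure in $F$ of the $t^kN_lt^{-k}$. Thus $\bar G=\bar F\rtimes\mathbb Z$ is hyperbolic relative to virtually cyclic groups, and $\bar F$ is hyperbolic relative to finite groups. Both are hyperbolic by (H2). So $\bar G$ is conjugacy separable by (H4).

It remains to check that $\bar g$ and $\bar h$ are not conjugate. The element $\bar g$ has infinite order, since either $i\le r$ and $\chi(g)\ne0$, or $i>r$ and $P_i$ embeds in $\bar G$. If $\bar g=x\bar hx^{-1}$, then $\bar P_i\cap x\bar P_jx^{-1}$ is infinite. Hence $i=j$ and $x\in\bar P_i$, contradicting condition 3. ∎

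## 5. Kernels of infinite rank

The following statement is due to Linton [Li]. We derive it directly from the theorem of Feighn and Handel [FH] that *finitely generated free-by-cyclic groups are finitely presented*.

**Proposition 5.** *Every finitely generated free-by-cyclic group $G=F\rtimes_\phi\langle t\rangle$ is a retract of a free-by-cyclic group whose kernel has finite rank.*

*Proof.* Take a finite presentation of $G$ whose generators are $t$ and a finite set $X\subseteq F$. Each relator has exponent sum zero in $t$. After conjugating the relators by powers of $t$, we may assume that, for some $n$, they are all words in the elements $t^jxt^{-j}$ with $x\in X$ and $0\le j\le n$.

Let $H$ be a finite-rank free factor of $F$ containing $\phi^j(X)$ for $0\le j\le n$. Put $U=H\cap\phi^{-1}(H)$, so that $\phi(U)=H\cap\phi(H)$. By the Kurosh subgroup theorem, both are free factors of $H$. They have the same rank, so
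$$H=U*\langle c_1,\dots,c_d\rangle=\phi(U)*\langle c'_1,\dots,c'_d\rangle,$$
where the $c_i$ and the $c_i'$ are bases of complementary free factors.

Let $F'=H*\langle s,e_1,\dots,e_d\rangle$, where $s$ and the $e_i$ are new free generators. Define $\psi\colon F'\to F'$ by
$$\psi(s)=s,\qquad \psi(e_i)=e_i,\qquad \psi(c_i)=s^{-1}e_ic_i's,\qquad \psi(u)=s^{-1}\phi(u)s\quad(u\in U).$$
This takes a basis to a basis, so it is an automorphism. Put $G'=F'\rtimes_\psi\langle z\rangle$.

Conjugation by $sz$ agrees with $\phi$ on $U$, and $\phi^j(X)\subseteq U$ for $0\le j<n$. By induction on $j$,
$$(sz)^jx(sz)^{-j}=\phi^j(x)\in H\qquad(x\in X,\ 0\le j\le n).$$
So the assignment $t\mapsto sz$, $x\mapsto x$ sends each relator to the element of $H$ that it represents in $G$, namely $1$. It therefore defines a homomorphism $\iota\colon G\to G'$.

Define $\rho\colon F'\to G$ to be the inclusion on $H$, with $\rho(s)=t$ and $\rho(e_i)=\phi(c_i)(c'_i)^{-1}$. Then
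$$\rho\psi(u)=t^{-1}\phi(u)t=u,\qquad \rho\psi(c_i)=t^{-1}\phi(c_i)t=c_i .$$
Hence $\rho\psi=\rho$, and $\rho$ extends to $G'$ by setting $\rho(z)=1$. The composite $\rho\iota$ fixes $t$ and $X$, so it is the identity of $G$. ∎

**Proof of Theorem A.** Let $g,h\in G$ be non-conjugate, and take $G'$, $\iota$ and $\rho$ as above. Since $\rho\iota$ is the identity, $\iota(g)$ and $\iota(h)$ are not conjugate in $G'$. By Proposition 4 they remain non-conjugate in some finite quotient of $G'$. The image of $\iota(G)$ in that quotient is a finite quotient of $G$ in which $g$ and $h$ are not conjugate. ∎
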